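\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\uno}{\mathbf 1}
\newcommand{\ca}{\mathcal C}
\newcommand{\Do}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Mo}{\mathcal M}
\newcommand{\No}{\mathcal N}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\nic}{\mathfrak B}
\newcommand{\sy}{\mathbb S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\sgn}{\mathrm{sgn}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
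\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}

\begin{document}

\title[Module categories over non-abelian quantum linear spaces]{Module categories over pointed tensor categories from non-abelian quantum linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the indecomposable exact module categories over a family of finite pointed tensor categories with no restriction on the group of invertible objects or on the associator. The family is built from quantum lines, exterior algebras and any number of copies of the 12-dimensional Fomin--Kirillov algebra. The classification also covers the Drinfeld centers of these categories.
\end{abstract}

\maketitle

\section*{Introduction}

A module category $\Mo$ over a finite tensor category $\ca$ is called \emph{exact} when projective objects of $\ca$ send all objects of $\Mo$ to projective ones \cite{EO}. Exact module categories govern the Morita class of $\ca$, its fiber functors and its graded extensions. Shimizu and Yadav \cite{SY} recently identified the indecomposable ones with the Lagrangian algebras in the center of $\ca$. Listing them is a separate problem. For non-semisimple categories that are pointed up to Morita equivalence, lists have been given for:
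\begin{itemize}
\item[1.] Taft algebras and finite supergroups \cite{EO};
\item[2.] liftings of quantum linear spaces over abelian groups \cite{Mo1}, \cite{Mo2};
\item[3.] the small quantum group $u_q(\mathfrak{sl}_2)$ \cite{NSS};
\item[4.] pointed Hopf algebras over $\sy_3$ and $\sy_4$ \cite{GIM};
\item[5.] the quasi-Hopf algebras $A(H,s)$ of \cite{A}, for $H$ the bosonization of a quantum linear space and a group of invertible objects of prime order \cite{GaM}.
\end{itemize}

The last item deals with a non-trivial associator by equivariantizing to a Hopf algebra. Here we work directly in the tensor category, and so the group and the associator become arbitrary. Let $\Do$ be an integral fusion category, for instance $\Vect_G^\omega$. Let $V$ be a sum of mutually centralizing objects of $\Zc(\Do)$, each of which is a quantum line, an odd object with symmetric braiding, or an object of Fomin--Kirillov type (Definition \ref{def:gqls}). Let $\ca$ be the category of comodules over the Nichols algebra $\nic(V)$. Theorem \ref{main} gives a bijection
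\begin{equation*}
\left\{\begin{array}{c}\text{indecomposable exact}\\ \text{$\ca$-module categories}\end{array}\right\}\Big/\simeq
\quad\longleftrightarrow\quad
\bigsqcup_{\No}\ \big\{(W,\varphi)\big\}\big/\Inv(\Ec_\No).
\end{equation*}
Here $\No$ runs over the classes of indecomposable semisimple $\Do$-module categories, $\Ec_\No$ is the dual fusion category, $W$ is \emph{any} subobject of $V$ in $\Ec_\No$, and $\varphi$ runs over an explicit vector space. This family contains, up to Morita equivalence, the categories in items 1, 2, 3 and 5 and the case $\sy_3$ of item 4. With two Fomin--Kirillov summands it contains the Drinfeld doubles of the 72-dimensional pointed Hopf algebras over $\sy_3$.

This falls short of a classification for all pointed finite tensor categories. The reduction in Section \ref{s:modcat} holds for every finite Nichols algebra. The later sections do not cover connected diagrams of higher rank, or the other Nichols algebras over non-abelian groups, such as those over $\sy_4$ and $\sy_5$.

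The plan of first finding the graded comodule algebras and then lifting them is due to Mombelli \cite{Mo1}. Generation in degree one of coideal subalgebras was studied, for comodules over a group, by Heckenberger and Sch\"afer \cite{HS}. The lifting of syzygies is the usual argument for PBW deformations, as in \cite{BG}.

The paper is organized as follows. Section \ref{s:prelim} fixes notation and introduces the objects $V$. In Section \ref{s:modcat} we replace $\Do$ by a dual category so that the comodule algebras become connected. In Section \ref{s:coideal} we determine the graded coideal subalgebras of $\nic(V)$ in every such dual category, and in Section \ref{s:lift} we find all their liftings. Section \ref{s:main} contains the main theorem and examples.

\section{Preliminaries and notation}\label{s:prelim}

The field $\ku$ is algebraically closed of characteristic zero. Our reference for tensor categories is \cite{EGNO}. Associativity constraints are omitted, and formulas with elements abbreviate identities between morphisms. All fusion categories are integral, a property preserved by Morita equivalence. They carry the spherical structure whose dimensions are the Frobenius--Perron dimensions. We write $\Inv(\Ec)$ for the group of invertible objects of $\Ec$.

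\subsection{Central objects}
Let $\Ec$ be a fusion category. An object $Y\in\Zc(\Ec)$ has a half-braiding $\gamma_X:X\ot Y\to Y\ot X$, natural in $X\in\Ec$. The braiding is $c_{Y',Y}=\gamma_{Y'}$. The twist $\theta_Y$ is either of the two partial traces of $c_{Y,Y}$. Subobjects and morphisms are taken in $\Ec$ unless otherwise stated.

Naturality gives $c(A\ot Y)=Y\ot A$ for every $A\subseteq Y'$. If $Y$ and $Y'$ centralize each other, that is $c_{Y,Y'}c_{Y',Y}=\id$, the same holds in the other variable. In that case
\begin{equation}\label{swap}
c(A\ot B)=B\ot A\qquad\text{for all } A\subseteq Y',\ B\subseteq Y.
\end{equation}

\begin{lema}\label{twist}
Let $Y,Y'\in\Zc(\Ec)$ and let $L\in\Ec$ be invertible. For morphisms $i:L\to Y$, $j:L\to Y'$ and $\pi:Y\to L$ we have
$$c_{Y',Y}(j\ot i)=\theta_Yi\ot j,\qquad (\pi\ot\pi)c_{Y,Y}=\pi\ot\pi\theta_Y.$$
If $\theta_Y-\id$ is invertible, then $\Hom(\uno,Y)=0=\Hom(Y,\uno)$.
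\end{lema}
\begin{proof}
Since $L$ is invertible, $\gamma_L(\id\ot i)=i'\ot\id_L$ for some $i'$, and $i'$ is the right partial trace of the left hand side. On the other hand, $\theta_Yi$ is the right partial trace of $\gamma_Y(i\ot\id)=(\id\ot i)\gamma_L$. Cyclicity of the trace gives $i'=\theta_Yi$. The first formula follows by composing with $\id\ot j$. The second is proved in the same way with left traces. Taking $L=\uno$ gives $\theta_Yi=i$, which proves the last claim.
\end{proof}

\subsection{Nichols algebras}
Let $K=\bigoplus_{n\ge0}K_n$ be a graded algebra in $\Ec$ with $K_0=\uno$. We put $K^+=\bigoplus_{n>0}K_n$ and $H_K=\sum\dim(K_n)t^n\in\mathbb Z[[t]]$. We write $\Tor_i^K=\Tor_i^K(\uno,\uno)$ for the homology of the bar complex. If $K=T(W)/I$ with $W=K_1$, then $\Tor_2^K=I/(WI+IW)$.

For $V\in\Zc(\Ec)$, the Nichols algebra $R=\nic(V)$ is the quotient of $T(V)$ by the kernels of the quantum symmetrizers. It is a graded Hopf algebra in $\Zc(\Ec)$, and the components $\Delta_{n-1,1}$ of its comultiplication are injective. If $V=\bigoplus Y_j$ and distinct summands centralize each other, multiplication gives $R\cong\bigotimes\nic(Y_j)$, the factors commuting through $c$; see \cite{Gr}.

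\begin{defi}\label{def:gqls}
An object $Y\in\Zc(\Do)$ is \emph{elementary} if it has one of the following types.
\begin{itemize}
\item[(L)] $Y$ is invertible and $\theta_Y$ is a root of unity of order $N\ge3$.
\item[(E)] $c_{Y,Y}^2=\id$ and $\theta_Y=-\id$.
\item[(F)] $\theta_Y=-\id$, $H_{\nic(Y)}=(1+t)^2(1+t+t^2)$, and $\Tor_i^{\nic(Y)}$ is concentrated in degree $i$ for $i\le3$.
\end{itemize}
A \emph{generalized quantum linear space} is a finite direct sum of elementary objects in which distinct summands centralize each other.
\end{defi}

In type (L) we have $\nic(Y)=T(Y)/(Y^{\ot N})$, and $\Tor_1,\Tor_2,\Tor_3$ lie in degrees $1,N,N+1$. In type (E), Deligne's theorem makes $Y$ a purely odd representation, so $\nic(Y)$ is an exterior algebra.

\begin{exa}\label{ex:FK}
Let $Y$ have basis $x,y,z$ and braiding $c(a\ot b)=-(a\triangleright b)\ot a$. Here $a\triangleright a=a$, and otherwise $a\triangleright b$ is the third letter. Its Nichols algebra is the Fomin--Kirillov algebra, with relations
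$$x^2=y^2=z^2=xy+yz+zx=yx+zy+xz=0.$$
It has the Hilbert series required in (F) \cite{MS}. By \cite{SV}, its Yoneda algebra is a polynomial ring over its quadratic dual, in one variable of cohomological degree $4$. So any realization of $Y$ as a Yetter--Drinfeld module over a finite group has type (F). The same is true of any object of $\Zc(\Vect_G^\omega)$ which, together with its braiding, is the image of such a realization under a tensor functor.
\end{exa}

\section{Module categories and connected comodule algebras}\label{s:modcat}

In this section $R$ is any graded Hopf algebra in $\Zc(\Do)$ with $R_0=\uno$. Let $\ca={}^R\Do$ be the finite tensor category of left $R$-comodules in $\Do$. Its semisimple objects are the trivial comodules, so $\ca$ is pointed when $\Do=\Vect_G^\omega$. We write $\lambda$ for coactions and $M^{\co}$ for coinvariants. If $M\ne0$ then $M^\co\ne0$.

For each indecomposable semisimple $\Do$-module category $\No$, fix a separable algebra $B\in\Do$ with $\No\simeq\Do_B$, and put $\Ec_\No={}_B\Do_B$. For $\Do=\Vect_G^\omega$ these are given by a subgroup $F\subseteq G$ and a trivialization $\psi$ of $\omega|_F$, with $B=\ku_\psi F$ \cite{O}.

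The functor $Y\mapsto Y\ot B$ is a braided equivalence $\Zc(\Do)\simeq\Zc(\Ec_\No)$ \cite{Sch}. We use it to regard $R$ as a Hopf algebra in $\Zc(\Ec_\No)$. An algebra $A$ in ${}^R\Ec_\No$ is then the same as an algebra in $\ca$ with an algebra map $B\to A$. We call $A$ \emph{connected} if $A^\co$ is the unit object $B$ of $\Ec_\No$.

We need the following result \cite[Theorem 7.1]{CSZ}: an algebra in a finite tensor category is exact if and only if it has no non-zero nilpotent ideal. Over a fusion category, exact algebras are separable.

\begin{prop}\label{reduction}
\begin{itemize}
\item[1.] If $A\in{}^R\Ec_\No$ is connected, then $\ca_A$ is an indecomposable exact $\ca$-module category. Its semisimple objects form a $\Do$-module category equivalent to $\No$.
\item[2.] Every indecomposable exact $\ca$-module category is of this form.
\item[3.] Two connected algebras $A,A'\in{}^R\Ec_\No$ give equivalent module categories if and only if $A\cong P\ot A'\ot P^{-1}$ for some $P\in\Inv(\Ec_\No)$.
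\end{itemize}
\end{prop}
\begin{proof}
1. For $X\in\Do_B$, the module $X\ot_BA$ has coinvariants $X$ and is generated by them. So $X\mapsto X\ot_BA$ is fully faithful and preserves simple objects. Every non-zero $A$-module has non-zero coinvariants, so it contains one of these simple modules. This proves the second claim and indecomposability.

Let $Q\in\ca$ be projective. Since $X$ is a summand of $X\ot B$, the module $Q\ot X\ot_BA$ is a summand of the projective module $(Q\ot X)\ot A$. Exactness follows by induction on length.

2. Let $A$ be the internal endomorphism algebra of a simple object. The module category is equivalent to $\ca_A$ \cite[Theorem 3.17]{EO}, the algebra $A$ has no non-trivial right ideals, and $\Hom(\uno,A)=\ku$. Put $B=A^\co$. If $J$ is a non-zero ideal of $B$, then $JA=A$, so $J$ is not nilpotent. Hence $B$ is separable. It is indecomposable because $\Hom(\uno,B)=\ku$. Finally, a Morita equivalence in $\Do$ takes $B$ to the algebra fixed for $\Do_B$, and takes $A$ to a Morita equivalent connected algebra.

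3. An equivalence $\ca_A\to\ca_{A'}$ is given by an $(A,A')$-bimodule $M$. By (1) it restricts to a module autoequivalence of $\Do_B$. Thus $P=M^\co$ is an invertible $B$-bimodule and $M=P\ot_BA'$. The left action identifies $A$, as an algebra under $B$, with the internal endomorphisms $P\ot A'\ot P^{-1}$ of $M$. The converse is clear.
\end{proof}

From now on $\Ec=\Ec_\No$, and $\uno$ denotes its unit. Let $A\in{}^R\Ec$ be connected, with Loewy filtration $A_n=\lambda^{-1}(R_{\le n}\ot A)$. Coassociativity gives $\lambda(A_n)\subseteq\sum_jR_j\ot A_{n-j}$. The maps $A_n/A_{n-1}\to R_n\ot A_0=R_n$ are injective, and they identify $\gr A$ with a graded left coideal subalgebra $K\subseteq R$. We call $A$ a \emph{lifting} of $K$.

\section{Coideal subalgebras}\label{s:coideal}

For the rest of the paper, $V=Y_1\oplus\dots\oplus Y_s$ is a generalized quantum linear space and $R=\nic(V)$. A \emph{coideal subalgebra} means a graded left coideal subalgebra in $\Ec$.

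\subsection{Freeness}
The following is the graded version of a standard fact; compare \cite{Sk}.

\begin{lema}\label{free}
If $K\subseteq K'$ are coideal subalgebras and $Q=K'/K'K^+$, then $K'\cong Q\ot K$ as graded right $K$-modules. In particular, $H_K$ divides $H_{K'}$ in $\mathbb Z[t]$.
\end{lema}
\begin{proof}
A graded section of $K'\to Q$ gives a surjection $Q\ot K\to K'$. Compose it with $K'\to R\ot K'\to R\ot Q$. The result is the restriction of the half-braiding $Q\ot R\to R\ot Q$, plus terms that lower the degree in $Q$. Hence it is injective.
\end{proof}

For $W\subseteq V$, let $K_W$ be the subalgebra generated by $W$. Let $K^W$ be the kernel of
$$\partial:R\xrightarrow{\ \Delta_{\bullet,1}\ }R\ot V\longrightarrow R\ot V/W.$$
Both are subalgebras and left coideals. For $K^W$ this follows from $c(W\ot R)=R\ot W$ and $(\id\ot\partial)\Delta=(\Delta\ot\id)\partial$. Every coideal subalgebra $K$ with $K_1=W$ satisfies $K_W\subseteq K\subseteq K^W$.

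\begin{lema}\label{elementary}
If $V$ is elementary, then $K_W=K^W$ for all $W\subseteq V$. In types \textup{(E)} and \textup{(F)}, the object $\Tor_i^{K_W}$ lies in degrees $i$ and $i+1$ for $i\le3$.
\end{lema}
\begin{proof}
The cases $W=0$ and $W=V$ are clear, and they settle type (L).

In type (E), the braiding defines an action of $\sy_n$ on $V^{\ot n}$, which preserves $W^{\ot n}$ by \eqref{swap}. The iterated comultiplication embeds $K^W_n$ in the invariants that lie in $V^{\ot(n-1)}\ot W$. By \eqref{swap} these lie in $W^{\ot n}$. So $K^W=K_W$ is the symmetric algebra of $(W,c)$, whose Koszul complex is exact in characteristic zero.

In type (F), Lemma \ref{free} shows that $H_{K^W}/H_{K_W}$ is a product of factors $1+t$ and $1+t+t^2$. It has no linear term, so it equals $1$. Write $K=K_W=K^W$.

Suppose $\dim W=1$. Then $c=-\id$ on $W\ot W$ by Lemma \ref{twist}. So $K=\uno\oplus W$ and $\Tor_i^K=W^{\ot i}$.

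Suppose $\dim W=2$, and let $\pi:V\to L=V/W$ be the projection. Lemma \ref{twist} gives $(\pi\ot\pi)(\id+c)=0$. Hence $\partial(R_2)\subseteq W\ot L$, and $\dim K_2\ge4-2=2$. Since $H_K$ divides $H_R$ and has linear coefficient $2$, it must be $(1+t)(1+t+t^2)$. By Lemma \ref{free}, the left $R$-module $Q=R/RK^+$ is an extension of $\uno$ by the trivial module $L$ placed in degree $1$. The same lemma gives $\Tor^K_i=\Tor_i^R(\uno,Q)$. The long exact sequence finishes the proof.
\end{proof}

\subsection{The grading attached to a subobject}\label{ss:blocks}
Let $V_0$ be the sum of the $Y_j$ of types (E) and (F). Suppose that a summand of type (L), with twist $q$, is isomorphic in $\Ec$ to a subobject of another summand $Y$. Lemma \ref{twist} and $c^2=\id$ give $\theta_Y=q^{-1}$. Since $q^2\ne1$, the summand $Y$ also has type (L), and there can be no third isomorphic summand.

Fix $W\subseteq V$. Whenever $W$ meets the sum $X\oplus X'$ of two such isomorphic summands in an invertible object other than $X$ and $X'$, we call $X\oplus X'$ a \emph{block}. Every remaining summand of type (L) is a block by itself. Let $V_1,\dots,V_m$ be the blocks, and let $N_a\ge3$ be the order of the twist on $V_a$. Then
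$$W=W_0\oplus\dots\oplus W_m,\qquad W_a=W\cap V_a,$$
and $W_a$ is zero or invertible for $a\ge1$. Giving $V_a$ the degree $\alpha_a$ grades $R$ and $K_W$ by $\bigoplus_{a=0}^m\mathbb N\alpha_a$.

\begin{prop}\label{coideals}
The map $W\mapsto K_W$ is a bijection from the subobjects of $V$ to the coideal subalgebras of $R$. Moreover:
\begin{itemize}
\item[1.] The degrees of $\Tor_2^{K_W}$ belong to
$$\Gamma=\{\alpha_a+\alpha_b:a\ne b\}\cup\{2\alpha_0,3\alpha_0\}\cup\{N_a\alpha_a:a\ge1\}.$$
\item[2.] Each degree of $\Tor_3^{K_W}$ has one of the following forms:
\begin{itemize}
\item[(i)] $\alpha_a+\alpha_b+\alpha_e$, with no non-zero index repeated;
\item[(ii)] $N_a\alpha_a+\alpha_b$, with $a\ge1$;
\item[(iii)] $3\alpha_0+\alpha_b$.
\end{itemize}
\item[3.] If $W=V$, then $3\alpha_0$ does not occur in \textup{(1)}, and \textup{(iii)} does not occur in \textup{(2)}.
\end{itemize}
\end{prop}
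\begin{proof}
Assume first that $W=\bigoplus W^{(j)}$ with $W^{(j)}\subseteq Y_j$. By \eqref{swap}, $K_W$ is the twisted tensor product of the algebras $K_{W^{(j)}}$. The twisted tensor product of their bar resolutions is a free resolution of $\uno$. So $\Tor^{K_W}$ is the tensor product of the objects $\Tor^{K_{W^{(j)}}}$, and Lemma \ref{elementary} gives (1)--(3).

Write $R=R'\ot\nic(Y_j)$. The component of $\Delta_{\bullet,1}$ with values in $R\ot Y_j$ is $\id\ot\Delta_{\bullet,1}$. Hence $K^W\subseteq R'\ot K^{W^{(j)}}$. Intersecting over $j$, and using \eqref{swap} and Lemma \ref{elementary}, we get $K^W=K_W$.

Now let $W$ be arbitrary, and let $K$ be any coideal subalgebra with $K_1=W$. The decomposition $V=\bigoplus Y_j$ grades $R$ by $\mathbb N^s$. The lexicographic order on $\mathbb N^s$ filters $K$, and the associated graded object $\ini K$ is a coideal subalgebra of $R$. Its part of degree one, $\ini W$, is of the kind just treated. Hence $\ini K=K_{\ini W}$. Thus $H_K$ depends only on $W$, which forces $K=K_W$.

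Finally, the spectral sequence of the filtered bar complex shows that, in each block degree, $\Tor^{K_W}_i$ is a subquotient of $\Tor_i^{K_{\ini W}}$. In a block $X\oplus X'$, the object $\ini W$ contains only one of the two summands. So the lists of degrees carry over to $K_W$.
\end{proof}

\section{Liftings of the coideal subalgebras}\label{s:lift}

\subsection{The comodule algebras $\Ac(W,\varphi)$}
Fix $W\subseteq V$. Write $T=T(W)$, $K=K_W=T/I$ and $\Rel(W)=I/(WI+IW)$. We denote by $I_2$ the part of $I$ of total degree two. By Proposition \ref{coideals}, $I$ is generated by $I_2$, by $I_{3\alpha_0}$, and by the objects $I_{N_a\alpha_a}=W_a^{\ot N_a}$.

The rule $\lambda(w)=w\ot1+1\ot w$ makes $T$ an $R$-comodule algebra, and $\lambda(I)\subseteq R\ot I$. Comparing degrees, we see that $I_2$ and the objects $W_a^{\ot N_a}$ are coinvariant. For the same reason,
$$\lambda(r)=1\ot r+\lambda_1(r),\qquad\lambda_1(r)\in V_0\ot I_{2\alpha_0}\qquad(r\in I_{3\alpha_0}).$$
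We view a morphism $\varphi:\Rel(W)\to\uno$ as a morphism on $I$, and we set
$$\beta_\varphi=(\id\ot\varphi)\lambda_1:I_{3\alpha_0}\longrightarrow V_0.$$

\begin{defi}\label{def:A}
The morphism $\varphi$ is \emph{compatible} if the image of $\beta_\varphi$ lies in $W$. This is a linear condition on the restriction of $\varphi$ to $I_2$. For compatible $\varphi$, let $\Ac(W,\varphi)$ be the quotient of $T$ by the relations
\begin{align}
r&=\varphi(r), && r\in I_2\ \text{ or }\ r\in W_a^{\ot N_a},\label{rel1}\\
r&=\beta_\varphi(r)+\varphi(r), && r\in I_{3\alpha_0}.\label{rel2}
\end{align}
\end{defi}

These relations generate a subcomodule. Indeed, the relations \eqref{rel1} are coinvariant, and $\lambda_1(r)-\beta_\varphi(r)\ot1$ lies in the tensor product of $V$ with the relations \eqref{rel1}. So $\Ac(W,\varphi)$ is a comodule algebra, possibly zero.

\begin{lema}\label{decomposable}
If $r\in I_{3\alpha_0}$ lies in $WI_2+I_2W$, then $\beta_\varphi(r)\in W$. In this case $r=\beta_\varphi(r)$ is a consequence of the quadratic relations in \eqref{rel1}.
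\end{lema}
\begin{proof}
On $W\ot I_2$ the map $\lambda_1$ is the inclusion into $V\ot I_2$, so $\beta_\varphi=\id\ot\varphi$. On $I_2\ot W$ it is the restriction of the half-braiding of $V$. So $\beta_\varphi=\varphi\ot\id$ by naturality.
\end{proof}

\begin{prop}\label{exhaust}
Let $A$ be a lifting of $K_W$. Then $A$ canonically determines a compatible $\varphi$ and an isomorphism $\Ac(W,\varphi)\cong A$.
\end{prop}
\begin{proof}
By Lemma \ref{twist} we have $\Hom(W,\uno)=0$. So $A_1=\uno\oplus W$ in a unique way, and this gives a map of comodule algebras $T\to A$. It is surjective because $\gr A$ is generated by $W$.

The coinvariant relations are sent to $A^\co=\uno$, and this defines $\varphi$ on them. For $r\in I_{3\alpha_0}$, the equation $\lambda(r)=1\ot r+\beta_\varphi(r)\ot1$ then holds in $R\ot A$. Thus $r\in A_1$, its class in $A_1/A_0=W$ is $\beta_\varphi(r)$, and $r-\beta_\varphi(r)$ is coinvariant. This defines $\varphi(r)$, and by Lemma \ref{decomposable} the map $\varphi$ factors through $\Rel(W)$.

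We obtain a surjection $\Ac(W,\varphi)\to A$. It is an isomorphism because $\dim\Ac(W,\varphi)\le\dim K=\dim A$.
\end{proof}

\subsection{Absence of obstructions}
Let $\varphi$ be compatible. Choose a homogeneous complement $\Rel\subseteq I$ of $WI+IW$, and a homogeneous section $\sigma:K\to T$. Let $S=\ku[t_g:g\in\Gamma]$, with $\deg t_g=g$. For $r\in\Rel$ of degree $g$, put
$$\tilde r=\begin{cases}r-t_g\varphi(r)&\text{if }g\ne3\alpha_0,\\ r-t_{2\alpha_0}\beta_\varphi(r)-t_{3\alpha_0}\varphi(r)&\text{if }g=3\alpha_0.\end{cases}$$
Let $J\subseteq T\ot S$ be the ideal generated by the $\tilde r$, and let $\tilde A=(T\ot S)/J$. This is a graded comodule algebra. It specializes to $K$ when all $t_g=0$, and to $\Ac(W,\varphi)$ when all $t_g=1$. The section $\sigma$ induces a surjection $\tilde\sigma:K\ot S\to\tilde A$. We order degrees componentwise.

\begin{lema}\label{obstruction}
Let $d$ be a minimal degree in which $\tilde\sigma$ is not injective. Then $\Tor_3^K$ is non-zero in degree $d$, and some non-zero $f\in S_d$ belongs to $J$.
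\end{lema}
\begin{proof}
For the first claim we apply an exact faithful tensor functor from $\Ec$ to the bimodules over a product of copies of $\ku$. This allows us to argue with elements.

Let $P=T\ot\Rel\ot T$. Let $\mu:P\to I$ and $\tilde\mu:P\ot S\to J$ be the bimodule maps given by $[r]\mapsto r$ and $[r]\mapsto\tilde r$. Call $z\in\ker\mu$ \emph{liftable} if $\tilde\mu(z+p)=0$ for some $p\in P\ot S^+$. The liftable elements form a sub-bimodule of $\ker\mu$.

We claim that $\tilde\sigma$ is injective in all degrees $\le e$ if and only if every $z\in\ker\mu$ of degree $\le e$ is liftable. Assume injectivity. We have
$$\tilde\mu(z)\in T\ot S^+=\sigma(K)\ot S^++\tilde\mu(P\ot S^+).$$
Hence, for a suitable $p$, the element $\tilde\mu(z+p)$ lies in $J\cap(\sigma(K)\ot S)$, which is zero in this degree.

Conversely, suppose that $0\ne\tilde\mu(p)\in\sigma(K)\ot S$ has degree $\le e$. Choose $p$ so that the lowest total $S$-degree occurring in it is as large as possible. Since $I\cap\sigma(K)=0$, the lowest term of $p$ lies in $\ker\mu\ot S$. Subtracting lifts of its coefficients raises the lowest degree, a contradiction. This proves the claim.

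The trivial syzygies $[r]ur'-ru[r']$ lift to $[r]u\tilde r'-\tilde ru[r']$. Divide $\ker\mu$ by these and by $I\ker\mu+\ker\mu\,I$. Since $I$ is projective as a one-sided $T$-module, the quotient is the kernel of $K\ot\Rel\ot K\to I/I^2$. This is the third syzygy in the minimal bimodule resolution of $K$, so it is generated by $\Tor_3^K$. Now all syzygies of degree $<d$ lift, and some syzygy of degree $d$ does not. Therefore $\Tor_3^K$ is non-zero in degree $d$.

For the second claim, filter $\tilde A$ by the ideals $S_{\ge n}\tilde A$, where $n$ is the total degree. Multiplication gives a surjection of comodules $K\ot S\to\gr\tilde A$. It has a non-zero kernel in degree $d$ and none in smaller degrees. The non-trivial components of the coaction lower the degree. So the kernel in degree $d$ is coinvariant, that is, it lies in $\uno\ot S_d$. In degree $d$ this is the last step of the filtration. Hence the kernel vanishes in $\tilde A$ itself.
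\end{proof}

\begin{prop}\label{nonzero}
For every compatible $\varphi$, the algebra $\Ac(W,\varphi)$ is a lifting of $K_W$.
\end{prop}
\begin{proof}
It suffices to show that $\tilde\sigma$ is injective. Indeed, the filtration of $\Ac(W,\varphi)$ by word length then has associated graded comodule algebra $K\subseteq R$. So it is the Loewy filtration, and the algebra is connected.

Suppose that $\tilde\sigma$ is not injective, and take $d$ and $f$ as in Lemma \ref{obstruction}. Then $d$ appears in Proposition \ref{coideals}(2) and is a sum of elements of $\Gamma$.

\emph{Form} (ii). The degree $(N_a+1)\alpha_a$ is not a sum of elements of $\Gamma$. For $b\ne a$, a decomposition of $N_a\alpha_a+\alpha_b$ would have to use $\alpha_a+\alpha_b$. This leaves $(N_a-1)\alpha_a$, which is not such a sum either.

\emph{Form} (i). The only possibility is $d=3\alpha_0$, and we may take $f=t_{3\alpha_0}$. Write $f=j+\tilde r$, where $j$ is in the ideal generated by the lifted quadratic relations and $r\in\Rel_{3\alpha_0}$. Setting all $t_g=0$ gives $r\in WI+IW$, so $r=0$. But $j$ does not involve $t_{3\alpha_0}$, a contradiction.

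For $W=V$ there are no other cases, by Proposition \ref{coideals}(3). So the proposition holds when $W=V$.

\emph{Form} (iii). Here $S_d$ is spanned by $f=t_{2\alpha_0}t_{\alpha_0+\alpha_b}$, and the power relations do not contribute to $J_d$. Set $t_{3\alpha_0}=0$, and set all the other variables equal to $1$. Since $f\in J$, the quotient $A'$ of $T(W)$ by the relations
$$r=\varphi(r)\quad(r\in I_2),\qquad\qquad r=\beta_\varphi(r)\quad(r\in I_{3\alpha_0})$$
is zero.

Since $\Ec$ is semisimple, $\varphi|_{I_2}$ extends to a morphism $\varphi':\Rel(V)\to\uno$, which is automatically compatible. On $I_{3\alpha_0}$ the maps $\beta_{\varphi'}$ and $\beta_\varphi$ agree. By Proposition \ref{coideals}(3), every relation of $R$ of degree three in $V_0$ lies in the ideal generated by the quadratic ones. Lemma \ref{decomposable} therefore shows that all the relations of $A'$ hold in $\Ac(V,\varphi')$. So there is a unital algebra map $A'\to\Ac(V,\varphi')$. The target is non-zero by the case $W=V$, a contradiction.
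\end{proof}

\section{Module categories over generalized quantum linear spaces}\label{s:main}

\subsection{Exact module categories over ${}^{\nic(V)}\Do$}
A \emph{datum over $\No$} is a pair $(W,\varphi)$, where $W$ is a subobject of $V$ in $\Ec_\No$ and $\varphi:\Rel(W)\to\uno$ is compatible. For $P\in\Inv(\Ec_\No)$, the half-braiding identifies $P\ot V\ot P^{-1}$ with $V$. In this way $\Inv(\Ec_\No)$ acts on the data over $\No$.

\begin{teo}\label{main}
Let $\Do$ be an integral fusion category, let $V\in\Zc(\Do)$ be a generalized quantum linear space, and let $\ca={}^{\nic(V)}\Do$.
\begin{itemize}
\item[1.] For each indecomposable semisimple $\Do$-module category $\No$ and each datum $(W,\varphi)$ over $\No$, the category $\Mo(\No,W,\varphi)=\ca_{\Ac(W,\varphi)}$ is an indecomposable exact $\ca$-module category. It has as many simple objects as $\No$.
\item[2.] Every indecomposable exact $\ca$-module category is equivalent to one of these.
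\item[3.] The module category $\Mo(\No,W,\varphi)$ determines $\No$ up to equivalence. Two data over $\No$ give equivalent module categories if and only if they are conjugate under $\Inv(\Ec_\No)$.
\end{itemize}
\end{teo}
\begin{proof}
The conditions in Definition \ref{def:gqls} involve only the braided category $\Zc(\Do)$, so they also hold in $\Zc(\Ec_\No)$. By Propositions \ref{coideals}, \ref{exhaust} and \ref{nonzero}, the map $(W,\varphi)\mapsto\Ac(W,\varphi)$ is a bijection from the data over $\No$ to the isomorphism classes of connected algebras in ${}^R\Ec_\No$. It commutes with conjugation by invertible objects. Now apply Proposition \ref{reduction}.
\end{proof}

Morita equivalent categories have the same exact module categories \cite[Section 3]{EO}. So the theorem also applies to the comodules over any cocycle deformation of a bosonization $\nic(V)\#\ku G$, and to the modules over these Hopf algebras.

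\begin{cor}\label{center}
For $\ca$ as above, the indecomposable exact module categories over $\Zc(\ca)$ are classified by Theorem \ref{main}, applied to $\Do\boxtimes\Do^{\mathrm{op}}$ and $(V\boxtimes\uno)\oplus(\uno\boxtimes V)$.
\end{cor}
\begin{proof}
The center is Morita equivalent to $\ca\boxtimes\ca^{\mathrm{op}}$ \cite[Section 3]{EO}, where $\mathrm{op}$ reverses the tensor product. The category $\ca^{\mathrm{op}}$ consists of the comodules over the Nichols algebra of $V\in\Zc(\Do^{\mathrm{op}})$. Passing to $\Zc(\Do^{\mathrm{op}})$ inverts the braiding and the twist. The Nichols algebra for the inverse braiding is the same algebra, with comultiplication $c^{-1}\Delta$. Hence the types (L), (E) and (F) are preserved, and the sum in the statement is a generalized quantum linear space.
\end{proof}

\subsection{Some classification results}
Suppose that no summand has type (F). Then $\Rel(W)$ vanishes in degree $3\alpha_0$, so every $\varphi$ is compatible by Lemma \ref{decomposable}. With $\Do=\Vect_G^\omega$ and $G$ cyclic, this case includes the categories $\Rep A(H,s)$ of \cite{GaM} that come from quantum linear spaces, and $|G|$ need not be prime. For a Taft algebra we get, for each subgroup, one module category with $W=0$ and a one-parameter family with $W=V$, in agreement with \cite{EO}.

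\begin{exa}
Let $\Do=\Vect_{\sy_3}$, and let $V$ be the object of Example \ref{ex:FK}. Its basis is indexed by the transpositions, and $\sy_3$ acts by conjugation twisted by the sign. The categories $\No$ correspond to the subgroups $F=1,C_2,C_3,\sy_3$.

For $F=1$ we have $\Ec=\Vect_{\sy_3}$, and $W$ is spanned by a subset of $\{x,y,z\}$. The parameters are the values of $\varphi$ on the squares. For $W=\langle x,y\rangle$ the cubic relation is $r=xyx-yxy$, and
$$\lambda_1(r)=-z\ot(x^2-y^2).$$
So compatibility means $\varphi(x^2)=\varphi(y^2)$. In particular, the condition in Definition \ref{def:A} cannot be dropped.

For $F=\sy_3$ we have $\Ec\simeq\Rep\sy_3$ and $V=\sgn\oplus U$, with $U$ simple of dimension two. Also $\Rel(V)=\uno^{\oplus2}\oplus\sgn\oplus U$. Let $\xi$ be a primitive cube root of unity, and put $v_j=x+\xi^jy+\xi^{2j}z$. Then $U=\langle v_1,v_2\rangle$. Its quadratic relations $v_1v_2$ and $v_2v_1$ span $\uno\oplus\sgn$, and its cubic relation $v_1^3-v_2^3$ spans $\uno$. Every $\varphi$ is compatible because $\Hom(\uno,V)=0$. Conjugation by $\sgn$ changes the sign of the cubic parameter.

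The non-trivial braided autoequivalence of $\Zc(\Vect_{\sy_3})$, see \cite{NR}, fixes $V$. It exchanges the cases $F=1$ and $F=C_3$, and also the cases $F=C_2$ and $F=\sy_3$. We obtain sixteen families, with the following parameter sets.
\begin{center}
\begin{tabular}{c|cccc}
$\dim W$ & $0$ & $1$ & $2$ & $3$\\ \hline
$F=1$ or $C_3$ & point & $\ku$ & $\ku$ & $\ku^3/\sy_3$\\
$F=C_2$ or $\sy_3$ & point & $\ku$ & $\ku\times(\ku/\pm1)$ & $\ku^2$
\end{tabular}
\end{center}
For $F=C_3$ and $F=\sy_3$, the families with $\dim W=1,2$ do not come from subsets of the set of transpositions. This is why subobjects must be taken in $\Ec_\No$ and not in $\Do$.
\end{exa}

\end{document}
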